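\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{defn}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\qv}{\mathbf{q}}
\newcommand{\pv}{\mathbf{p}}
\newcommand{\dv}{\mathbf{d}}
\newcommand{\mt}{\widetilde m}
\newcommand{\Rub}{R^{\rm ub}}
\newcommand{\Rlb}{R^{\rm lb}}

\begin{document}

\title{A Short Proof of the Order-Optimality of Caching and Coded Multicasting with Random Demands}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A server holding $m$ files is connected by one shared link to $n$ users. Each user caches $M$ files' worth of data and requests a file at random according to a distribution $\qv$. Ji, Tulino, Llorca and Caire proved that, for Zipf demands with parameter $\alpha\neq1$, the optimal average rate is attained within a constant factor by caching the most popular files uniformly at random and delivering by greedy coloring. Their converse is tuned separately in many parameter regimes. Zhang, Lin and Wang treated arbitrary $\qv$ by reducing the network to auxiliary ones in which popularities are equalized and files are merged. We give a direct proof. One entropy chain and one first-moment computation show that every scheme has rate at least
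$\frac12\int_M^m\min\{nq_{\lceil x\rceil},\frac1{2M+1}\}\,dx$.
The achievable rate is bounded by an integral of the same form, so the two can be compared pointwise. This gives a multiplicative gap of at most $8$, with no additive term, for all $n,m,M$ and $\qv$. The order-optimal cutoffs and scaling laws for Zipf demands follow by substitution.
\end{abstract}

\section{Introduction}\label{sec:intro}

Storage at the receivers can reduce the load of a broadcast link by much more than the fraction of the content stored. The reason, discovered by Maddah-Ali and Niesen \cite{MN14,MN15}, is that one coded packet can serve several users who cache different parts of the library. When some files are more popular than others, there is a tradeoff. Spreading the memory over many files creates coding opportunities, while concentrating it on a few files raises the hit probability.

The main result of Ji, Tulino, Llorca and Caire \cite[Theorems 3--6]{JTLC} settles this tradeoff up to a constant factor for Zipf demands,
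\begin{equation}\label{eq:zipf}
q_f=\frac{f^{-\alpha}}{H_\alpha},\qquad H_\alpha=\sum_{i=1}^m i^{-\alpha},
\end{equation}
with $\alpha\ge0$ and $\alpha\ne1$. Their scheme, called RLFU-GCC, spreads each cache uniformly over the $\mt$ most popular files and ignores the rest. They show that it is order-optimal in every regime of $n,m,M$, and they identify the cutoff $\mt$ and the rate in each regime. This paper gives a short, self-contained proof of that result.

\subsection{Related work}

The difficult direction is the converse. Niesen and Maddah-Ali \cite{NM17} introduced a genie that serves some users for free, so that the remaining requests become uniform. They then related uniform demands to worst-case demands by symmetrization. The converse of \cite{JTLC} combines this reduction with concentration bounds for the number of remaining users and for the number of distinct requests. The resulting bound has four free parameters, which are chosen regime by regime in \cite[Appendices D--H]{JTLC}.

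The closest later work is by Zhang, Lin and Wang \cite{ZLW}, who proved order-optimality for arbitrary $\qv$ with a constant independent of $\qv$. Their scheme caches the files of popularity at least about $1/(nM)$; a related threshold appears in \cite{HKD}. The conference version of \cite{ZLW} bounds the achieved rate by $87R^*+2$, where $R^*$ is the optimal rate, and the journal version obtains a multiplicative gap. Their converse also passes through auxiliary systems with equally popular files, and it merges less popular files into virtual ones. Deng and Dong \cite{DD} review this approach and tighten the resulting bound. The threshold $1/(nM)$ and the fact that the result extends beyond Zipf demands should be credited to these works.

Direct entropy arguments have been most successful for uniform and worst-case demands. Wang, Lim and Gastpar \cite{WLG} gave a cut-set bound for general $\qv$ and deduced a gap of $4.7$ in the uniform case. Wang, Saeedi Bidokhti and Wigger \cite{WSW} and Yu, Maddah-Ali and Avestimehr \cite{YMA} reduced that gap to $2.507$ and $2.00884$, respectively, by revealing the caches one user at a time.

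\subsection{Contributions}

Our converse uses two known ideas: the random selection of users from \cite{NM17,JTLC}, and the entropy chain of \cite[Lemma 1]{WSW} and \cite{YMA}. What is new is the way they are combined.
\begin{enumerate}
\item We select users so as to \emph{cap} the popularities rather than equalize them. No file is discarded or merged, so popular and unpopular files are counted by the same inequality.
\item We average the entropy chain one user at a time, conditionally on the earlier users. The only probabilistic fact needed is the mean number of selected users. There is no auxiliary network, no reduction to worst-case demands, and no concentration bound in the converse.
\item The resulting bound has no free parameter, and it remains accurate when the rate tends to zero. Comparing it with the achievable rate amounts to comparing two integrands. This gives the gap $8$ for every $\qv$, including the case $\alpha=1$ omitted in \cite{JTLC}, and recovers Theorems 3--6 and Corollary 1 of \cite{JTLC}.
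\end{enumerate}
No result on caching is used without proof. In particular, we reprove the achievable rate of \cite{JTLC}.

Section~\ref{sec:model} fixes the model. Sections~\ref{sec:ach} and~\ref{sec:lb} state the upper and lower bounds, and Section~\ref{sec:opt} compares them. Section~\ref{sec:disc} comments on the argument and Section~\ref{sec:concl} concludes. The proofs are in the appendices; the central one is Appendix~\ref{app:lb}.

\section{Network Model and Problem Formulation}\label{sec:model}

We use the model of \cite{JTLC}. The library consists of files $W_1,\dots,W_m$ of $F$ bits each. The users are $\mathcal U=\{1,\dots,n\}$, and the cache size $M$ is a real number with $0\le M<m$. (For $M\geq m$ the rate is zero.) A scheme operates as follows.
\begin{enumerate}
\item User $u$ stores $Z_u$, an arbitrary function of the library with at most $MF$ bits.
\item The requests $\dv=(d_1,\dots,d_n)$ are drawn i.i.d.\ from $\qv$, where $q_1\ge\dots\ge q_m>0$.
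\item The server sends a binary string $X$ of variable length $L$, which is a function of the library and of $\dv$.
\item User $u$ estimates $W_{d_u}$ as a function of $(X,Z_u,\dv)$.
\end{enumerate}
The rate $R^{(F)}$ is the maximum over libraries of $\EE[L]/F$. The error probability $P_e^{(F)}$ is the maximum over libraries of the probability that some user errs. In both, the randomness is that of $\dv$.

\begin{defn}
A rate $R$ is \emph{achievable} if some sequence of schemes has $P_e^{(F)}\to0$ and $\limsup_{F\to\infty}R^{(F)}\le R$. The infimum of the achievable rates is $R^*$.
\end{defn}

\begin{defn}
Let $n$ and $M$ be functions of $m$. A family of schemes is \emph{order-optimal} if, for all large $m$, its rate is at most $\nu R^*$ with $\nu$ independent of $n,m,M$.
\end{defn}

As in \cite{JTLC}, for Zipf demands $\nu$ may depend on $\alpha$. To handle fractional $M$, we identify file $f$ with the interval $(f-1,f]$ and write
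\[
q(x)=q_{\lceil x\rceil},\qquad 0<x\le m .
\]

\section{Random Caching and Coded Delivery}\label{sec:ach}

This section recalls the scheme of \cite{JTLC}, which builds on the decentralized scheme of \cite{MN15}.

\subsection{Caching Placement}

Each file is split into $B$ packets, and $B\to\infty$ with $F/B$ fixed. Fix fractions $a_f\in[0,1]$ with $\sum_fa_f=M$. Independently for each user and each file $f$, the user caches a uniformly random set of $\lfloor a_fB\rfloor$ packets of that file.

The \emph{Random Least-Frequently-Used} (RLFU) placement is specified by a \emph{cutoff} $\mt$, which is either an integer in $(M,m]$ or $M$ itself.
\begin{itemize}
\item If $\mt>M$, then $a_f=M/\mt$ for $f\le\mt$ and $a_f=0$ otherwise. The case $\mt=m$ is the \emph{uniform placement} (UP).
\item If $\mt=M$, then $a_f$ is the length of $(f-1,f]\cap(0,M]$. Thus the most popular files are cached in full, and the last one possibly in part.
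\end{itemize}
Cutoffs are treated as real numbers in \cite{JTLC}; here a value above $M$ is rounded up.

\subsection{Delivery}

\emph{Greedy Constrained Coloring} (GCC) sends the shorter of the following two codewords.
\begin{itemize}
\item GCC$_1$: For every nonempty $S\subseteq\mathcal U$ and every $u\in S$, list the packets of $W_{d_u}$ that are cached by exactly the users in $S\setminus\{u\}$. For each $S$, repeatedly remove one packet from each of its nonempty lists and send the XOR of the removed packets.
\item GCC$_2$: Send, once and uncoded, every packet that some user requests and lacks.
\end{itemize}
Both are decodable without error. In GCC$_1$, each packet that user $u$ lacks lies in one of its lists, and $u$ caches all the other terms of the corresponding XOR.\footnote{This is Algorithm 1 of \cite{JTLC} without the graph terminology. The set $S$ is the user label of a vertex of the conflict graph, and two vertices with the same label are adjacent exactly when they have the same requesting user.}

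\subsection{Achievable Rate}

Let $R^{\rm GCC}$ be the rate of GCC, averaged over the requests and conditioned on the placement. Define
\begin{align}
\psi&=\EE\sum_{\emptyset\ne S\subseteq\mathcal U}\ \max_{u\in S}\ a_{d_u}^{|S|-1}(1-a_{d_u})^{n-|S|+1},\label{eq:psi}\\
\bar m&=\sum_{f=1}^m\bigl(1-(1-q_f)^n\bigr),\notag
\end{align}
with $0^0=1$. The next statement is Theorem 1 and Lemma 1 of \cite{JTLC}.

\begin{theorem}\label{thm:ach}
For every $\epsilon>0$, we have $\PP(R^{\rm GCC}\le\min\{\psi,\bar m\}+\epsilon)\to1$ as $F\to\infty$. For RLFU with $M>0$ and $G=\int_0^{\mt}q(x)\,dx$,
\begin{equation}\label{eq:psit}
\psi\le\widetilde\psi(\mt):=\Bigl(\frac{\mt}{M}-1\Bigr)\Bigl(1-\Bigl(1-\frac M{\mt}\Bigr)^{nG}\Bigr)+n(1-G).
\end{equation}
\end{theorem}
\begin{IEEEproof}See Appendix~\ref{app:ach}.\end{IEEEproof}

Thus RLFU-GCC achieves
\[
\Rub(\mt):=\min\{\widetilde\psi(\mt),\bar m\},
\]
where $\Rub=\bar m$ if $M=0$. Fixing a good realization of the placement shows that $R^*\le\Rub(\mt)$. We will use the two immediate estimates
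\begin{align}
\widetilde\psi(\mt)&\le U(\mt):=\int_M^{\mt}\frac{dx}{M}+\int_{\mt}^m nq(x)\,dx,\label{eq:U}\\
\bar m&\le U_0:=\int_0^m\min\{nq(x),1\}\,dx.\label{eq:U0}
\end{align}

\section{Rate Lower Bound}\label{sec:lb}

By \eqref{eq:U}, each unit of the library beyond the first $M$ costs at most $1/M$ if it lies below the cutoff, and $nq(x)$ if it lies above. The following theorem says that, up to a constant, every scheme pays the smaller of these two prices.

\begin{theorem}\label{thm:lb}
For all $n,m,M$ and $\qv$,
\begin{equation}\label{eq:lb}
R^*\ge\Rlb:=\frac12\int_M^m\min\Bigl\{nq(x),\frac1{2M+1}\Bigr\}\,dx .
\end{equation}
\end{theorem}
\begin{IEEEproof}See Appendix~\ref{app:lb}.\end{IEEEproof}

\section{Order-Optimality}\label{sec:opt}

Let $M>0$ and $c\ge1$. Call a cutoff \emph{$c$-balanced} if
\begin{equation}\label{eq:bal}
nMq(x)\ge1/c\quad\text{for }M<x<\mt,\qquad nMq(x)\le c\quad\text{for }\mt<x<m .
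\end{equation}
Since $q(x)$ is non-increasing, the cutoff
\[
\mt^*=\max\bigl\{M,\ \#\{f:nMq_f\ge1\}\bigr\}
\]
is $1$-balanced.

\begin{theorem}\label{thm:gap}
Let $n,m,M$ and $\qv$ be arbitrary.
\begin{enumerate}
\item If $M>0$, every $c$-balanced cutoff satisfies $\Rub(\mt)\le U(\mt)\le c\,(4+2/M)\,\Rlb$.
\item If $M\le1/2$, every cutoff satisfies $\Rub(\mt)\le U_0\le8\Rlb$.
\end{enumerate}
In particular,
\[
\Rlb\le R^*\le\Rub(\mt^*)\le8\Rlb .
\]
\end{theorem}
\begin{IEEEproof}See Appendix~\ref{app:gap}.\end{IEEEproof}

Hence RLFU-GCC with cutoff $\mt^*$ is order-optimal for every demand distribution. It remains to show that the particular cutoffs named in \cite{JTLC} are order-optimal, and to evaluate their rates. In Lemma~\ref{lem:small} and Theorems~\ref{thm:lt1} and~\ref{thm:gt1}, $\qv$ is the Zipf distribution \eqref{eq:zipf} and $m\ge2$. For small caches the cutoff does not matter.

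\begin{lemma}\label{lem:small}
If $M<1$, every cutoff satisfies $\Rub(\mt)\le U_0\le6(1+2^\alpha)\Rlb$.
\end{lemma}
\begin{IEEEproof}See Appendix~\ref{app:zipf}.\end{IEEEproof}

\subsection{Case $0\le\alpha<1$}

\begin{theorem}\label{thm:lt1}
If $0\le\alpha<1$, then UP-GCC is order-optimal. For $M\ge1$,
\[
\Rub(m)=\min\Bigl\{\Bigl(\frac mM-1\Bigr)\Bigl(1-\Bigl(1-\frac Mm\Bigr)^n\Bigr),\ \bar m\Bigr\}\le\frac{6}{1-\alpha}\,\Rlb .
\]
\end{theorem}
\begin{IEEEproof}See Appendix~\ref{app:zipf}.\end{IEEEproof}

This gives \cite[Theorem 3]{JTLC}.

\subsection{Case $\alpha>1$}

Here the two prices cross near $x_0=(nM)^{1/\alpha}$.

\begin{theorem}\label{thm:gt1}
Let $\alpha>1$, $M\ge1$ and $\lambda\ge1$. Suppose that the cutoff satisfies
\begin{equation}\label{eq:cond}
\bigl(\mt=M\ \text{ or }\ \mt\le\lambda x_0\bigr)\qquad\text{and}\qquad\bigl(\mt=m\ \text{ or }\ \mt\ge x_0/\lambda\bigr).
\end{equation}
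Then
\[
\Rub(\mt)\le\frac{6\alpha\lambda^\alpha}{\alpha-1}\,\Rlb .
\]
If $m$ is large enough in terms of $\alpha$, then also
\begin{equation}\label{eq:V}
\Rub(\mt)\le V(\mt):=\frac{\mt}M-1+n\bigl(\mt^{1-\alpha}-m^{1-\alpha}\bigr)=\Theta(R^*),
\end{equation}
with implied constants depending only on $\alpha$ and $\lambda$. For such $m$, the cutoffs and bounds of Table~\ref{tab} are order-optimal, including the first row, where $M<1$.
\end{theorem}
\begin{IEEEproof}See Appendix~\ref{app:zipf}.\end{IEEEproof}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.4}
\caption{Order-optimal cutoffs and rates for $\alpha>1$, with $x_0=(nM)^{1/\alpha}$. The bound in the third row is $\Theta(R^*)$ when $M\le m/2$; for larger $M$ use \eqref{eq:V}. The other bounds are always $\Theta(R^*)$.}
\label{tab}
\begin{tabular}{|l|c|c|}
\hline
Regime & Cutoff $\mt$ & Upper bound on $\Rub(\mt)$\\
\hline
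$M<1$ & any & $\min\{m,\ 2n^{1/\alpha}\}$\\
$M\ge1$,\ \ $n\le M^{\alpha-1}$ & $M$ & $n(M^{1-\alpha}-m^{1-\alpha})$\\
$M\ge1$,\ \ $M^{\alpha-1}<n<m^\alpha/M$ & $\lceil x_0\rceil$ & $(2x_0+1)/M-1\le2n^{1/\alpha}M^{1/\alpha-1}$\\
$M\ge1$,\ \ $n\ge m^\alpha/M$ & $m$ & $m/M-1$\\
\hline
\end{tabular}
\end{table}

The three regimes of \cite[Theorems 4--6]{JTLC} are special cases. For $M<1$ they are all covered by the first row of the table, so let $M\ge1$.
\begin{enumerate}
\item \emph{$n=\omega(m^\alpha)$.} The last row applies for large $m$, so UP-GCC is order-optimal.
\item \emph{$n=\rho m^\alpha+o(m^\alpha)$.} Here $x_0=(1+o(1))(\rho M)^{1/\alpha}m$. The cutoff of \cite{JTLC} is $m$ if $\rho M\ge1$ and $(\rho M)^{1/\alpha}m$ otherwise. For large $m$ it satisfies \eqref{eq:cond} with $\lambda=2$. By \eqref{eq:V}, the respective rates are at most $m/M-1$ and $(2+o(1))\rho^{1/\alpha}mM^{1/\alpha-1}$.
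\item \emph{$n=o(m^\alpha)$.} The cutoffs prescribed in \cite[Appendices F and G]{JTLC} are those of Table~\ref{tab}, with two further choices near the boundaries between rows. One is $\mt=M$ when $x_0=O(M)$. The other is $\mt=m$ when $m=O(M)$ and $M=O(x_0)$. Both satisfy \eqref{eq:cond} with a constant $\lambda$, and \eqref{eq:V} gives their rates.
\end{enumerate}

\subsection{Fixed library size}

The following corollary gives the guarantee of \cite[Corollary 1]{JTLC}, with $8$ in place of $12/(1-\epsilon)$.

\begin{corollary}\label{cor:fixed}
For every $\qv$, every $M$ and every $n\ge2/q_m$, we have $\Rub(m)\le8\Rlb\le8R^*$.
\end{corollary}
\begin{IEEEproof}
If $M\ge1/2$, then $nMq_m\ge1$, so $\mt^*=m$ and the first part of Theorem~\ref{thm:gap} applies. Otherwise the second part applies.
\end{IEEEproof}

\section{Discussion}\label{sec:disc}

The converse rests on a simple accounting. Suppose that a user is selected and requests file $f$ with probability at most $\theta$, for every $f$. Then one file's worth of side information, however it is coded, lowers that user's expected need by at most $\theta$. This does not require the probabilities to be equal, which is why the reductions to uniform demands can be dropped.

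Each earlier selected user reveals $M+1$ files' worth of information to the later ones. It can therefore cost a later user at most $\theta(M+1)$, and it also cannot cost more than that user's whole contribution. The second observation is what prevents an additive loss. It matters for Zipf demands, since the rate in the second row of Table~\ref{tab} can tend to zero.

The guarantees carry over to the other schemes of \cite{JTLC}. Delivery by an optimal coloring is never longer than GCC. The random popularity-based placement minimizes $\min\{\psi,\bar m\}$ over all fractions $a_f$, so by Theorem~\ref{thm:ach} it achieves $\Rub(\mt^*)$ or less. We do not claim that the constant $8$ is best possible. Theorem~\ref{thm:gap} already gives $4+2/M$, and for uniform demands \cite{YMA} gives a smaller gap with an improved scheme.

\section{Conclusions}\label{sec:concl}

The optimal average rate of the shared link network lies between $\Rlb$ and $8\Rlb$, where $\Rlb$ is the integral \eqref{eq:lb}. The upper end is attained by RLFU-GCC. The regimes found in \cite{JTLC} for $\alpha>1$ correspond to the position of the point $(nM)^{1/\alpha}$ relative to the interval $[M,m]$, and one converse argument serves for all of them.

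\appendices

\section{Proof of Theorem \ref{thm:ach}}\label{app:ach}

GCC$_2$ sends each requested file at most once, so its rate is at most $\bar m$.

For GCC$_1$, let $N_{f,T}$ be the number of packets of file $f$ cached by exactly the users in $T$. As $B\to\infty$, the probability that a given packet is counted in $N_{f,T}$ tends to $a_f^{|T|}(1-a_f)^{n-|T|}$. The probability that two given packets are both counted tends to the square of this number. Hence the variance of $N_{f,T}/B$ tends to zero, and
\[
N_{f,T}/B\to a_f^{|T|}(1-a_f)^{n-|T|}\quad\text{in probability.}
\]
GCC$_1$ sends $\sum_{S\ne\emptyset}\max_{u\in S}N_{d_u,S\setminus\{u\}}$ packets. There are finitely many sets $S$ and request vectors, so its rate tends to $\psi$ in probability. This proves the first claim.

Now consider RLFU. If $\mt=M$, bound the maximum in \eqref{eq:psi} by the sum over $u\in S$. For fixed $u$, the terms with $S\ni u$ add up to $1-a_{d_u}$. Hence $\psi\le n(1-G)=\widetilde\psi(M)$.

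If $\mt>M$, put $a=M/\mt$ and $A=\{u:d_u\le\mt\}$. A set $S$ disjoint from $A$ contributes $1$ to \eqref{eq:psi} if it is a singleton, and $0$ otherwise. The sets that meet $A$ contribute
\[
\frac{1-a}{a}\sum_{S:\,S\cap A\ne\emptyset}a^{|S|}(1-a)^{n-|S|}=\frac{1-a}{a}\bigl(1-(1-a)^{|A|}\bigr).
\]
Thus $\psi=\EE\bigl[\frac{1-a}{a}(1-(1-a)^{|A|})+n-|A|\bigr]$. The expression in brackets is concave in $|A|$, and $\EE|A|=nG$. Jensen's inequality gives \eqref{eq:psit}.

\section{Proof of Theorem \ref{thm:lb}}\label{app:lb}

Take a sequence of schemes achieving a finite rate $R$. Every request vector has probability at least $q_m^n$. So as soon as $P_e^{(F)}<q_m^n$, the scheme makes no error for any library or any request vector.

Let the files be independent and uniform, and independent of $\dv$. Then $\EE L\le FR^{(F)}$. The entropy of $X$ in bits is at most $\EE L+H(L)$, and $H(L)\le\log_2(e(1+\EE L))$ because the geometric distribution maximizes entropy for a given mean. From now on we measure entropy in units of $F$ bits, so that $H(X|\dv)\le R+o(1)$. It suffices to prove that $H(X|\dv)\ge\Rlb$.

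\emph{Step 1: Selecting users.} Put
\[
\theta=\min\Bigl\{q_{\lfloor M\rfloor+1},\frac1{n(2M+1)}\Bigr\},\qquad w_f=\min\{q_f,\theta\},\qquad w=\sum_{f=1}^mw_f,\qquad\tau=w-\theta M .
\]
For $x\le M$ we have $w_{\lceil x\rceil}=\theta$. For $x>M$ we have $q(x)\le q_{\lfloor M\rfloor+1}$. Therefore
\[
\tau=\int_M^m\min\Bigl\{q(x),\frac1{n(2M+1)}\Bigr\}dx=\frac{2\Rlb}{n}.
\]
Select user $u$ with probability $w_{d_u}/q_{d_u}$, using a separate coin for each user. Then, independently of the other users and of the library, user $u$ is selected and requests $f$ with probability $w_f$. The selection is only a device of the analysis, and the scheme does not depend on it.

\emph{Step 2: The entropy chain.} Fix the requests and the selected set, so that all entropies are over the library alone. Let $Y_u$ be the collection of the pairs $(Z_v,W_{d_v})$ over the selected users $v<u$. If $u$ is not selected, then $Y_{u+1}=Y_u$. If $u$ is selected, then, since $(X,Z_u)$ determines $W_{d_u}$,
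\[
H(X|Y_u)\ge H(X|Y_u,Z_u)=H(W_{d_u}|Y_u,Z_u)+H(X|Y_{u+1}).
\]
Summing over $u$ gives
\begin{equation}\label{eq:chain}
H(X)\ge\sum_{u=1}^nT_u,\qquad T_u:=1\{u\text{ is selected}\}\,H(W_{d_u}|Y_u,Z_u).
\end{equation}

\emph{Step 3: Averaging.} We now average \eqref{eq:chain} over the requests and the selection. The left side becomes $H(X|\dv)$. For the term $T_u$, first condition on the requests and selections of the users $v<u$, and let $J_u$ be the number of these users who are selected. Under this conditioning, $(Y_u,Z_u)$ is a fixed function of the library, with entropy at most $M+(M+1)J_u$. Since the files are independent,
\[
\sum_fI(W_f;Y_u,Z_u)\le I(W_1,\dots,W_m;Y_u,Z_u)\le M+(M+1)J_u .
\]
Using $w_f\le\theta$, the conditional mean of $T_u$ is therefore
\[
\sum_fw_fH(W_f|Y_u,Z_u)=w-\sum_fw_fI(W_f;Y_u,Z_u)\ge\tau-\theta(M+1)J_u .
\]
This mean is also nonnegative, and $J_u$ is a nonnegative integer. So it is at least
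\[
\tau-bJ_u,\qquad\text{where }b=\min\{\tau,\theta(M+1)\}.
\]
Now $\EE J_u=(u-1)w$, and
\[
wb=\tau b+\theta Mb\le\tau\theta(M+1)+\theta M\tau=\tau\theta(2M+1)\le\frac\tau n .
\]
It follows that
\[
H(X|\dv)\ge\sum_{u=1}^n\tau\Bigl(1-\frac{u-1}n\Bigr)=\frac{(n+1)\tau}2\ge\Rlb .
\]

\section{Proof of Theorem \ref{thm:gap}}\label{app:gap}

For $0<s\le2M+1$, comparing integrands gives
\begin{equation}\label{eq:compare}
\int_M^m\min\Bigl\{nq(x),\frac1s\Bigr\}dx\le\frac{4M+2}{s}\,\Rlb .
\end{equation}
For a $c$-balanced cutoff, \eqref{eq:bal} shows that both integrands in \eqref{eq:U} are at most $c\min\{nq(x),1/M\}$ on their ranges. The first claim follows from \eqref{eq:compare} with $s=M$.

If $M\le1/2$, the integrand in \eqref{eq:U0} is constant on $(0,1]$, so its integral over $(0,M]$ is at most its integral over $(M,1]$. By \eqref{eq:compare} with $s=1$, we get $U_0\le2(4M+2)\Rlb\le8\Rlb$. This is the second claim.

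The final assertion follows from these two claims and Theorem~\ref{thm:lb}, since $4+2/M\le8$ for $M\ge1/2$.

\section{Proofs of Lemma \ref{lem:small} and Theorems \ref{thm:lt1} and \ref{thm:gt1}}\label{app:zipf}

\subsection{Proof of Lemma \ref{lem:small}}

Since $q_1=2^\alpha q_2$ and $M<1$, inequality \eqref{eq:compare} with $s=1$ gives
\[
U_0\le(1+2^\alpha)\int_1^m\min\{nq(x),1\}\,dx\le6(1+2^\alpha)\Rlb .
\]

\subsection{Proof of Theorem \ref{thm:lt1}}

By Lemma~\ref{lem:small} we may assume $M\ge1$. The formula for $\Rub(m)$ is \eqref{eq:psit} with $G=1$. Since $H_\alpha\le m^{1-\alpha}/(1-\alpha)$, we have $q(x)\ge q_m\ge(1-\alpha)/m$. Using $1-(1-M/m)^n\le\min\{nM/m,1\}$, and then \eqref{eq:compare} with $s=M$,
\[
\Rub(m)\le(m-M)\min\Bigl\{\frac nm,\frac1M\Bigr\}\le\frac1{1-\alpha}\int_M^m\min\Bigl\{nq(x),\frac1M\Bigr\}dx\le\frac6{1-\alpha}\,\Rlb .
\]

\subsection{Proof of Theorem \ref{thm:gt1}}

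We have $1\le H_\alpha\le\alpha/(\alpha-1)$ and
\[
nMq(x)=\frac{(x_0/\lceil x\rceil)^\alpha}{H_\alpha}.
\]
If $M<x<\mt$, then $\mt$ is an integer, and \eqref{eq:cond} gives $\lceil x\rceil\le\mt\le\lambda x_0$. If $\mt<x<m$, then \eqref{eq:cond} gives $\lceil x\rceil\ge x_0/\lambda$. So the cutoff is $c$-balanced with $c=\alpha\lambda^\alpha/(\alpha-1)$. By Theorem~\ref{thm:gap},
\[
R^*\le\Rub(\mt)\le U(\mt)\le6c\Rlb\le6cR^*,
\]
which proves the first claim.

Since $\sum_{i\ge1}i^{-\alpha}>1/(\alpha-1)$, for large $m$ we have $1\le(\alpha-1)H_\alpha\le\alpha$. For $x\ge1$ we have $x\le\lceil x\rceil\le2x$. Hence, for $1\le y\le m$,
\begin{equation}\label{eq:tail}
\frac{y^{1-\alpha}-m^{1-\alpha}}{\alpha2^\alpha}\le\int_y^mq(x)\,dx\le y^{1-\alpha}-m^{1-\alpha}.
\end{equation}
Thus $U(\mt)\le V(\mt)\le\alpha2^\alpha U(\mt)$, which proves \eqref{eq:V}.

It remains to read off Table~\ref{tab}. The last three rows are the cases $x_0\le M$, $M<x_0<m$ and $x_0\ge m$, and their cutoffs satisfy \eqref{eq:cond} with $\lambda=2$. The bounds in the second and fourth rows are $V(M)$ and $V(m)$.

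In the third row $x_0\le\mt\le x_0+1\le2x_0$ and $nx_0^{1-\alpha}=x_0/M$. Hence $V(\mt)\le(2x_0+1)/M-1\le2x_0/M$. For the reverse inequality, let $M\le m/2$. If $\mt\ge3M/2$, then $V(\mt)\ge x_0/(3M)$. Otherwise $\mt\le3m/4$, and $V(\mt)\ge2^{1-\alpha}(1-(3/4)^{\alpha-1})\,x_0/M$.

For the first row, put $y=\min\{m,n^{1/\alpha}\}$. Clearly $U_0\le m$. If $y=n^{1/\alpha}$, then \eqref{eq:tail} gives $U_0\le y+ny^{1-\alpha}=2n^{1/\alpha}$. Conversely, $nq_f\ge1/H_\alpha$ for all $f\le y$, so $U_0\ge y/(2H_\alpha)$. By Lemma~\ref{lem:small}, $R^*=\Theta(U_0)=\Theta(y)$.

\end{document}
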